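\documentclass[11pt]{article}
\usepackage{amssymb,amsfonts,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\par\addvspace{0.1cm}\noindent{\bf #1. }}{\hfill$\Box$\par\medskip}
\numberwithin{equation}{section}

\def\e{\varepsilon}
\def\R{\mathbb R}
\def\Sp{\mathbb S}
\def\Fp{\mathbb F_p}
\def\Zp{\mathbb Z/p}
\def\lk{\mathrm{lk}}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}

\title{The M\"obius invariant measure of spheres meeting a link}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the M\"obius invariant measure of the spheres that meet both components of a link. If the linking number is not zero, we show that this measure is at least $4\pi^2/3$, with equality only for the conformal images of the Hopf link, and we obtain the corresponding sharp bound in every dimension. This answers, for such links, a question of Langevin and O'Hara. The proof rests on a conformal version of Gromov's waist theorem, which treats the two components at the same time.
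\end{abstract}

\section{Introduction}

The round spheres of $\R^3$ carry the M\"obius invariant measure $dS=\rho^{-4}d\rho\,dc$, where $\rho$ is the radius and $c$ the centre. To a link with components $K_1,K_2$ one can thus attach the conformal invariant
\begin{equation}\label{defintro}
 m(K_1,K_2)=\int_{\{S\,:\,S\cap K_1\neq\emptyset,\ S\cap K_2\neq\emptyset\}}dS .
\end{equation}
Langevin and O'Hara asked in \cite[\S 8.4]{LO} what can be said about this measure when the link does not split. As they point out, a positive lower bound follows from the work of Langevin and Moniot \cite{LM} on the zone modulus. To our knowledge no sharp bound has been found. The natural candidate for a minimizer is the Hopf link formed by two orthogonal great circles of $\Sp^3$. Agol, Marques and Neves \cite{AMN} proved that it minimizes the M\"obius cross energy, as conjectured in \cite{FHW}, and a gap theorem for this energy appears in \cite{LL}. It is also a local minimizer of the conformal capacity (cf. \cite{GP}). Here we prove that it minimizes $m$ among all links with non-zero linking number.

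Our starting point is the method of O'Hara and Solanes \cite{OS}. They express conformal functionals of curves as invariant measures of sets of circles, compute these measures one radius at a time, and read them as measures of totally geodesic planes in hyperbolic space. For spheres counted with multiplicities, this approach gives a double contour integral, whose minimum is known by \cite{AMN} (cf. Proposition \ref{contour}). That integral only bounds $m$ from above. To bound $m$ from below we use the hyperbolic picture in another way. The radius of a sphere in $\Sp^3$ depends on the choice of a base point in $\mathbb H^4$. We show that the linking number provides one base point for which a sharp estimate holds at every radius.

\bigskip
The results are the following. Let $K_1,K_2\subset\Sp^3$ be disjoint smooth closed curves with $\lk(K_1,K_2)\ne0$, and let $N_r$ denote the $r$-neighbourhood. There is a M\"obius transformation $T$ such that (cf. Theorem \ref{tubes})
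\begin{equation}\label{tubesintro}
 \mathrm{vol}\,N_r(TK_i)\geq 2\pi^2\sin^2 r,\qquad 0\le r\le\frac\pi2,\quad i=1,2 .
\end{equation}
The right hand side is the volume of the tube around a great circle. For $r>\pi/4$ the two tubes must then overlap, and the points of the overlap are the centres of the spheres of radius $r$ that meet both curves. Integrating in $r$ we get (cf. Corollary \ref{three})
\[
 m(K_1,K_2)\ \geq\ \frac{4\pi^2}{3},
\]
with equality only for the M\"obius images of the Hopf link.

The argument works for two linked spheres of dimensions $a_1,a_2\geq1$ in $\Sp^{a_1+a_2+1}$, and again the Hopf link is the only minimizer (cf. Theorem \ref{main}). When $a_1,a_2\ge2$ this covers every link that does not split (cf. Remark \ref{split}). In $\Sp^3$ there are non-split links with linking number zero, such as the Whitehead link. For these our method gives nothing, and that part of the question remains open.

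\bigskip
Inequality \eqref{tubesintro} is modelled on Gromov's waist theorem \cite{Gr}, of which a detailed proof is given in \cite{Me}. From there we take the plan of cutting the sphere into thin convex pieces whose centres lie on a given set. Equipartitions parametrized by configuration spaces come from \cite{KHA}, and Euler classes are applied to waists in \cite{KV}. The use of the conformal group as a space of parameters goes back to Hersch \cite{He}, and the linking number appears as a degree on its boundary in \cite{AMN}. What we add is a single topological argument that produces the base point together with one partition for each component, and a notion of centre defined by a convex condition (cf. Definition \ref{defcentre}).

Section \ref{secmeasure} describes the measure of spheres. In section \ref{secmain} we deduce the lower bound from the estimate for tubes, whose proof takes up sections \ref{seccentres} to \ref{sectubes}.

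\section{The invariant measure of spheres}\label{secmeasure}

We work in the unit sphere $\Sp^n\subset\R^{n+1}$, $n\geq3$, with its geodesic distance $d$. Its volume is $|\Sp^n|$, and $\sigma$ is the volume measure normalized to total mass $1$. The closed ball of centre $q$ and radius $r$ is $B(q,r)$, its boundary is $S(q,r)$, and $N_r(X)$ is the closed $r$-neighbourhood of a set $X$. For a great sphere $\Sp^a\subset\Sp^n$ and $0\le r\le\pi/2$ we put
\begin{equation}\label{ua}
 u_a(r)=\sigma(N_r(\Sp^a))=\frac{\int_0^r\cos^a\theta\,\sin^{n-a-1}\theta\,d\theta}{\int_0^{\pi/2}\cos^a\theta\,\sin^{n-a-1}\theta\,d\theta}\,.
\end{equation}

\subsection{Spheres as hyperbolic hyperplanes}

Up to a null set, each hypersphere of $\Sp^n$ is $S(q,r)$ for a unique $q\in\Sp^n$ and $0<r<\pi/2$. In Minkowski space $\R^{n+2}_1$ let $\hat x=(1,x)$ and $s=(\cos r,q)/\sin r$. Then $s$ is a unit spacelike vector, and $x\in S(q,r)$ exactly when $\la s,\hat x\ra=0$. Writing $s=(\sinh t,\,q\cosh t)$, the volume element of the quadric $\la s,s\ra=1$ becomes
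\begin{equation}\label{dS}
 dS=\cosh^nt\,dt\,dq=\frac{dr\,dq}{\sin^{n+1}r},
\end{equation}
where $dq$ is the volume element of $\Sp^n$. The Lorentz group preserves this volume, so $dS$ is M\"obius invariant. Stereographic projection takes it to $\rho^{-n-1}d\rho\,dc$, since both measures are invariant under similarities and they agree asymptotically on small spheres.

The sphere $S(q,r)$ is the ideal boundary of the hyperplane $s^\perp$ of $\mathbb H^{n+1}$, and $t$ is the distance from this hyperplane to the centre of the ball model. Changing this base point amounts to applying one of the M\"obius transformations
\begin{equation}\label{Tv}
 T_v(x)=v+(1-|v|^2)\frac{x+v}{|x+v|^2},\qquad v\in\R^{n+1},\ |v|<1 .
\end{equation}
Note that $|T_v(x)-v|=(1-|v|^2)/|x+v|$. Hence, for each $\delta>0$,
\begin{equation}\label{collapse}
 \sup\Big\{\big|T_v(x)-\tfrac{v}{|v|}\big|\ :\ d\big(x,-\tfrac v{|v|}\big)\ge\delta\Big\}\longrightarrow0\qquad\mbox{as }|v|\to1 .
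\end{equation}

\subsection{Counting with multiplicities}

The next formula is of the same kind as the contour integrals in \cite{OS}. It serves only for comparison and is not needed later.

\begin{proposition}\label{contour}
For disjoint smooth closed curves $K_1,K_2\subset\Sp^3$,
\[
 \int\#(S\cap K_1)\,\#(S\cap K_2)\,dS=\frac83\int_{K_1\times K_2}\Big(\sin\theta+\big(\frac\pi2-\theta\big)\cos\theta\Big)\frac{dx\,dy}{|x-y|^2},
\]
where $\theta\in[0,\pi]$ is the angle between the two circles through $x$ and $y$ that are tangent to $K_1$ at $x$ and to $K_2$ at $y$.
\end{proposition}

\begin{proof}
Let primes denote derivatives with respect to arc-length. Each sphere is given by two vectors $\pm s$. By the coarea formula the left hand side equals
\[
 \frac12\int_{K_1\times K_2}\left(\int_{s\perp\hat x,\hat y}|\la s,\hat x'\ra\la s,\hat y'\ra|\,ds\right)\frac{dx\,dy}{|\la\hat x,\hat y\ra|}\,,
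\]
where $s$ runs over the unit sphere of the euclidean $3$-space $\{\hat x,\hat y\}^\perp$. The projections of $\hat x',\hat y'$ to this space are unit vectors forming an angle $\theta$ or $\pi-\theta$. So the inner integral is $\frac83(\sin\theta+(\frac\pi2-\theta)\cos\theta)$. Finally $|\la\hat x,\hat y\ra|=|x-y|^2/2$.
\end{proof}

The weight $\sin\theta+(\frac\pi2-\theta)\cos\theta$ is at least $1$. For a non-split link the integral of $|x-y|^{-2}$ is at least $2\pi^2$ by \cite{AMN}, so the quantity above is at least $16\pi^2/3$. Almost every sphere that meets a closed curve meets it at least twice, so the same quantity is also at least $4\,m(K_1,K_2)$. Thus the bound $m\geq4\pi^2/3$ says that $16\pi^2/3$ is already reached when all multiplicities above $2$ are discarded.

\section{Spheres meeting both components of a link}\label{secmain}

From now on, a {\em link} is a pair of disjoint smoothly embedded spheres $K_1,K_2\subset\Sp^n$ of dimensions $a_1,a_2\geq1$, with $a_1+a_2=n-1$. The {\em Hopf link} $(H_1,H_2)$ consists of the unit spheres of the two factors of $\R^{n+1}=\R^{a_1+1}\times\R^{a_2+1}$.

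\begin{definition}\rm
We denote by $m(K_1,K_2)$ the measure, with respect to \eqref{dS}, of the set of hyperspheres that meet both $K_1$ and $K_2$.
\end{definition}

This number is M\"obius invariant. It is finite, because such spheres have radius at least $d(K_1,K_2)/2$.

\begin{proposition}\label{radius}
If $N_{\pi/2}(K_1)=N_{\pi/2}(K_2)=\Sp^n$, then
\begin{equation}\label{byradius}
 m(K_1,K_2)=|\Sp^n|\int_0^{\pi/2}\sigma\big(N_r(K_1)\cap N_r(K_2)\big)\frac{dr}{\sin^{n+1}r}\,.
\end{equation}
\end{proposition}

\begin{proof}
Let $q\in\Sp^n$ and $r<\pi/2$. Since $-q\in N_{\pi/2}(K_i)$, some point of $K_i$ is at distance at least $\pi/2$ from $q$. As $K_i$ is connected, it meets $S(q,r)$ if and only if $q\in N_r(K_i)$. Now apply \eqref{dS}.
\end{proof}

For the Hopf link we have $d(q,H_1)+d(q,H_2)=\pi/2$ for all $q$. Hence its two tubes are disjoint if $r<\pi/4$, and they cover $\Sp^n$ if $r\ge\pi/4$. Therefore
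\begin{equation}\label{hopf}
 m(H_1,H_2)=|\Sp^n|\int_{\pi/4}^{\pi/2}\big(u_{a_1}(r)+u_{a_2}(r)-1\big)\frac{dr}{\sin^{n+1}r}\,.
\end{equation}

\begin{theorem}\label{tubes}
Let $(K_1,K_2)$ be a link with $\lk(K_1,K_2)\neq0$. There is a M\"obius transformation $T$ of $\Sp^n$ such that
\[
 \sigma\big(N_r(TK_i)\big)\geq u_{a_i}(r)\qquad\mbox{for }i=1,2\mbox{ and all }r\in[0,\pi/2].
\]
\end{theorem}

This will be proved in section \ref{sectubes}. Assuming it, we obtain our main result.

\begin{theorem}\label{main}
If $\lk(K_1,K_2)\neq0$, then
\[
 m(K_1,K_2)\geq m(H_1,H_2),
\]
with equality if and only if $(K_1,K_2)$ is a M\"obius image of the Hopf link.
\end{theorem}

\begin{proof}
By invariance we may assume that Theorem \ref{tubes} holds with $T$ the identity. The closed set $N_{\pi/2}(K_i)$ has full measure, so it is $\Sp^n$ and Proposition \ref{radius} applies. For $r\geq\pi/4$ we use
\[
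 \sigma\big(N_r(K_1)\cap N_r(K_2)\big)\geq\sigma(N_r(K_1))+\sigma(N_r(K_2))-1\geq u_{a_1}(r)+u_{a_2}(r)-1 .
\]
Comparing \eqref{byradius} with \eqref{hopf} gives the inequality.

Suppose that equality holds. Then the radii $r<\pi/4$ contribute nothing to \eqref{byradius}, which forces $d(K_1,K_2)\geq\pi/2$. So $K_2$ is contained in
\[
 P=\{y\in\Sp^n\ :\ \la x,y\ra\le0\mbox{ for all }x\in K_1\}.
\]
This set is disjoint from $K_1$, and it is the trace on $\Sp^n$ of a closed convex cone. If there were $y_0\in P$ with $-y_0\notin P$, then $P$ would contract to $y_0$ along geodesic arcs, and the linking number would vanish. Hence the cone is a linear subspace and $P$ is a great sphere. Since $K_2$ is not null-homologous in $P$, we get $\dim P=a_2$ and $K_2=P$. Finally $P=-P$ shows that $K_1$ lies in the great sphere orthogonal to $P$. That sphere has dimension $a_1$, so it coincides with $K_1$.
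\end{proof}

\begin{corollary}\label{three}
If $K_1,K_2\subset\Sp^3$ are disjoint smooth closed curves with non-zero linking number, then $m(K_1,K_2)\geq4\pi^2/3$. Equality holds only for the M\"obius images of the Hopf link.
\end{corollary}

\begin{proof}
Here $u_1(r)=\sin^2r$, and \eqref{hopf} is
\[
 2\pi^2\int_{\pi/4}^{\pi/2}\frac{2\sin^2r-1}{\sin^4r}\,dr=2\pi^2\Big(2-\frac43\Big)=\frac{4\pi^2}3 .
\]
\end{proof}

\begin{remark}\rm\label{split}
Suppose $2\le a_1\le a_2$. Then $\Sp^n\setminus K_2$ has the homotopy type of $\Sp^{a_1}$, so $K_1$ is null-homotopic in it if the linking number is zero. By Zeeman's engulfing theorem \cite[Chapter 7]{Ze}, a null-homotopic compact polyhedron of dimension $a$ in a simply connected $n$-manifold lies in a piecewise linear ball whenever $a\le n-3$ and $2a\le n-1$. So in these dimensions every link with linking number zero splits, and Theorem \ref{main} applies to all non-split links.
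\end{remark}

\section{Centres of thin convex cones}\label{seccentres}

In this section and the next we fix an integer $a$ with $1\le a\le n-2$, and we put $k=n-a$. Let $\mathcal P$ be the space of probability measures on $\Sp^n$ with the L\'evy--Prokhorov metric. It is compact, and its topology is that of weak convergence. For $\mu\in\mathcal P$ let $\hat\mu$ be the measure on $\R^{n+1}$ given in polar coordinates by $s^n\,ds\,d\mu$.

\subsection{Concentration around a centre}

\begin{definition}\rm\label{defcentre}
A point $c\in\Sp^n$ is a {\em centre} of $\mu\in\mathcal P$ if
\begin{equation}\label{centre}
 \int\Big(\partial_c\psi+a\big(2\lambda|c|-\lambda^2\la x,c\ra\big)\psi\Big)\,d\hat\mu(x)\le0
\end{equation}
for every $\lambda\geq0$ and every non-negative $\psi\in C^1_c(\R^{n+1})$.
\end{definition}

This condition is closed in the pair $(\mu,c)$. The factor $|c|=1$ is written so that the left hand side is a convex and positively homogeneous function of $c\in\R^{n+1}$. Hence, if $y\neq0$ is a convex combination of centres of $\mu$, then $y/|y|$ is a centre of $\mu$.

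\begin{proposition}\label{concentration}
If $c$ is a centre of $\mu$, then $\mu(B(c,r))\geq u_a(r)$ for $0\le r\le\pi/2$.
\end{proposition}

\begin{proof}
Put $z=\la x,c\ra$. Taking $\lambda=0$ in \eqref{centre} shows that the distribution $\nu=\partial_c\hat\mu$ is a non-negative Radon measure. For general $\lambda$ we get $\nu\geq a(2\lambda-\lambda^2z)\hat\mu$. Consider the density of the absolutely continuous part of $\nu$ with respect to $\hat\mu$, and take the supremum over rational $\lambda$. We find that $z>0$ holds $\hat\mu$-almost everywhere, and that this density is at least $a/z$. In particular $\hat\mu$ and $\nu$ vanish on $\{z<0\}$, and $z\nu\geq a\hat\mu$. Testing with $\psi\geq0$ gives
\begin{equation}\label{tested}
 \int\big(z\,\partial_c\psi+(a+1)\psi\big)\,d\hat\mu\le0 .
\end{equation}

Let $s=|x|$, let $\theta$ be the angle between $x$ and $c$, and take $\psi=\chi(s)g(\theta)$ with $\chi,g\geq0$ and $\chi\ne0$ compactly supported in $(0,\infty)$. We have
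\[
 z\,\partial_c=\cos^2\theta\ s\,\partial_s-\sin\theta\cos\theta\ \partial_\theta,\qquad\int s\chi'(s)s^nds=-(n+1)\int\chi(s)s^nds .
\]
So \eqref{tested} becomes
\begin{equation}\label{angular}
 \int\Big(\big(k\cos^2\theta-(a+1)\sin^2\theta\big)g+\sin\theta\cos\theta\,g'\Big)\,d\mu\geq0 .
\end{equation}
On $(0,\pi/2)$ the integrand equals $(Dg)'/w$, where $D=\cos^{a+1}\theta\sin^k\theta$ and $w=\cos^a\theta\sin^{k-1}\theta$.

Let $\varphi$ be a smooth non-increasing function on $[0,\pi/2]$, constant near both ends, and let $\bar\varphi$ be its mean with respect to $w\,d\theta$. We choose
\[
 g(\theta)=\frac1{D(\theta)}\int_0^\theta(\varphi-\bar\varphi)\,w .
\]
The integral vanishes at $0$ and at $\pi/2$, and it is non-negative because $\varphi$ is non-increasing. The function $g$ is smooth and even near $0$, and it is smooth up to $\pi/2$. We extend it to a smooth non-negative function on $\Sp^n$. The extension does not matter, since $\mu$ is concentrated on $\{\theta<\pi/2\}$. Now \eqref{angular} reads $\int\varphi\,d\mu\geq\bar\varphi$. Letting $\varphi$ decrease to the indicator function of $[0,r]$ and using \eqref{ua} completes the proof.
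\end{proof}

\subsection{Existence and continuous choice}

For a closed convex cone $C\subset\R^{n+1}$ we write $\sigma(C)=\sigma(C\cap\Sp^n)$. If $\sigma(C)>0$, we let $\mu_C\in\mathcal P$ be the normalized restriction of $\sigma$ to $C$. Then $\hat\mu_C$ is a multiple of the Lebesgue measure on $C$.

\begin{definition}\rm
The cone $C$ is {\em $\e$-thin} if there is a subspace $E$ of dimension $k+1$ whose orthogonal projection $\pi_E$ satisfies $|x-\pi_Ex|\le\e|x|$ for all $x\in C$. We denote by $\mathcal M\subset\mathcal P$ the set of limits of sequences $\mu_{C_j}$, where $C_j$ is $\e_j$-thin and $\e_j\to0$.
\end{definition}

The set $\mathcal M$ is compact. By compactness of $\mathcal P$, each neighbourhood of $\mathcal M$ contains $\mu_C$ for all $\e$-thin cones $C$ of positive measure, once $\e$ is small enough.

\begin{proposition}\label{existence}
Every $\mu\in\mathcal M$ has a centre.
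\end{proposition}

\begin{proof}
Let $C$ be $\e$-thin with respect to $E$, with $\e<1$ and $\sigma(C)>0$. Then $\pi_E$ is proper on $C$, so $C'=\pi_E(C)$ is a closed convex cone and the fibres of $C$ over it are compact. The image of $\hat\mu_C$ under $\pi_E$ has a density $t$ on $E$, proportional to the $a$-dimensional volume of these fibres. By the Brunn--Minkowski inequality, $h=t^{1/a}$ is concave on $C'$. It is also upper semicontinuous and homogeneous of degree $1$, and hence superadditive.

Let $c$ be a point where $h$ attains its maximum $h_0>0$ on $C'\cap\Sp^n$. For $y\in C'$ and $\tau>0$,
\[
 h_0+\tau h(y)\le h(c+\tau y)\le h_0|c+\tau y|,\qquad h(y+\tau c)\geq h(y)+\tau h_0 .
\]
Letting $\tau\to0$ in the first relation gives $h(y)\le h_0\la y,c\ra$. The second one shows that $t(y+\tau c)-t(y)\geq a\tau h_0h(y)^{a-1}$ on $C'$. Outside $C'$ this difference is non-negative, as $t(y)=0$ there. Hence $\partial_ct\geq ah_0h^{a-1}\mathbf 1_{C'}$ in the sense of distributions on $E$. On the other hand, on $C'$,
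\[
 (2\lambda-\lambda^2\la y,c\ra)\,h\le2\lambda h-\frac{\lambda^2h^2}{h_0}\le h_0 .
\]
Therefore $\partial_ct\geq a(2\lambda-\lambda^2\la y,c\ra)\,t$. This means that \eqref{centre} holds with $(\pi_E)_*\hat\mu_C$ in place of $\hat\mu$.

Now let $\mu=\lim\mu_{C_j}$ with $\e_j\to0$, and let $E_j,c_j$ be as above. Since $|x-\pi_{E_j}x|\le\e_j|x|$ on $C_j$, the measures $(\pi_{E_j})_*\hat\mu_{C_j}$ converge to $\hat\mu$ against continuous functions with compact support. So any limit point of the $c_j$ is a centre of $\mu$.
\end{proof}

A measure may have several centres. The following statement is obtained by Cellina's method of approximate selections \cite{Ce}.

\begin{proposition}\label{selection}
For each $\e>0$ there are an open neighbourhood $U$ of $\mathcal M$ in $\mathcal P$ and a continuous map $c:U\to\Sp^n$ such that
\begin{equation}\label{approx}
 \mu\big(B(c(\mu),r)\big)\geq u_a(r)-\e\qquad\mbox{for all }\mu\in U,\ r\in[0,\pi/2].
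\end{equation}
\end{proposition}

\begin{proof}
Let $Z(\mu)$ be the set of centres of $\mu$. If $\mu$ is within distance $\eta$ of $\mu'$, and $c$ is within distance $\eta$ of a centre $c'$ of $\mu'$, then
\[
 \mu(B(c,r))\geq\mu'(B(c',r-2\eta))-\eta\qquad\mbox{for }r\geq2\eta .
\]
By Proposition \ref{concentration} and the uniform continuity of $u_a$, we can fix $\eta>0$ such that all these pairs $(\mu,c)$ satisfy the inequality in \eqref{approx}.

Proposition \ref{concentration} also gives $\la c,\int x\,d\mu\ra\geq\beta$ for all $c\in Z(\mu)$, where $\beta=\int_0^{\pi/2}\cos r\,du_a(r)>0$. So every vector in the convex hull of $Z(\mu)$ has norm at least $\beta$, and its direction belongs to $Z(\mu)$. Fix $\eta'\in(0,\beta)$ such that moving a vector of norm at least $\beta$ by less than $\eta'$ changes its direction by less than $\eta$.

Being a centre is a closed condition. Hence each $\mu\in\mathcal M$ has a radius $\delta(\mu)\in(0,\eta)$ with the following property: all centres of measures within $\delta(\mu)$ of $\mu$ lie within $\eta'$ of $Z(\mu)$. Cover $\mathcal M$ by finitely many open balls, with centres $\mu_j\in\mathcal M$ and radii $\delta(\mu_j)/2$. Let $U$ be their union and $(\phi_j)$ a subordinate partition of unity. Choose $c_j\in Z(\mu_j)$ and put $y(\mu)=\sum\phi_j(\mu)c_j$.

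Given $\mu\in U$, let $l$ maximize $\delta(\mu_j)$ among the indices with $\phi_j(\mu)>0$. All these $\mu_j$ lie within $\delta(\mu_l)$ of $\mu_l$. So $y(\mu)$ is within $\eta'$ of the convex hull of $Z(\mu_l)$. Thus $c(\mu)=y(\mu)/|y(\mu)|$ is defined and lies within $\eta$ of $Z(\mu_l)$, while $\mu$ lies within $\eta$ of $\mu_l$.
\end{proof}

\section{Partitions into thin cones}\label{secpartitions}

\subsection{Iterated partitions}

Let $p$ be an odd prime. Let $F$ be the space of ordered $p$-tuples of distinct points of $\R^{k+2}$, on which $\Zp$ acts freely by cyclic permutations. Let $V_1,\dots,V_L$ be all the coordinate subspaces of $\R^{n+1}$ of dimension $k+2$, each identified with $\R^{k+2}$, and let $\pi_\ell$ be the orthogonal projection to $V_\ell$. A configuration $(y_1,\dots,y_p)\in F$, placed in $V_\ell$, defines closed convex cones
\begin{equation}\label{cells}
 Q_i=\{x\in\R^{n+1}\ :\ \la x,y_i\ra\geq\la x,y_j\ra\mbox{ for all }j\},\qquad i=1,\dots,p .
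\end{equation}
They cover $\R^{n+1}$, they overlap in null sets, and $Q_i=\pi_\ell^{-1}(\pi_\ell Q_i)$.

We cut $\R^{n+1}$ into $p$ pieces with a configuration in $V_1$. Then we cut each piece with its own configuration in $V_2$, and so on up to $V_L$. The result is a family of $N=p^L$ closed convex cones $C_\alpha$, some of which may have measure zero. It is parametrized by the space $F_L$ defined by
\[
 F_1=F,\qquad F_\ell=F\times(F_{\ell-1})^p .
\]
The indicator function of each $C_\alpha$ depends continuously in $L^1(\sigma)$ on the parameter. The iterated wreath product $G_L$, defined by $G_1=\Zp$ and $G_\ell=(G_{\ell-1})^p\rtimes\Zp$, acts freely on $F_L$ and permutes the cones $C_\alpha$ accordingly.

\begin{lemma}\label{thin}
For each $\e>0$ there is $p_0$ with the following property. If $p\geq p_0$ and $\sigma(C_\alpha)=1/N$ for all $\alpha$, then every $C_\alpha$ is $\e$-thin.
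\end{lemma}

\begin{proof}
Let $\mathbb B$ be the closed unit ball of $\R^{n+1}$ and $C=C_\alpha$. Let $C^\ell$ be the piece of step $\ell$ from which $C$ descends, with $C^0=\R^{n+1}$. Then $C^\ell=C^{\ell-1}\cap Q$ for a cone $Q$ as in \eqref{cells}, and $\sigma(C^\ell)=\sigma(C^{\ell-1})/p$.

Suppose that $\pi_\ell(C\cap\mathbb B)$ contains a ball of radius $\delta$, centred at $\pi_\ell x_0$ with $x_0\in C\cap\mathbb B$. The homothety of centre $x_0$ and ratio $\delta/2$ maps $C^{\ell-1}\cap\mathbb B$ into itself, by convexity. The image projects into the ball, so it also lies in $Q$. Comparing volumes gives $(\delta/2)^{n+1}\le1/p$.

If the lemma were false, we could find cones $C$ that are not $\e$-thin, with $p\to\infty$, and such that $C\cap\mathbb B$ converges in the Hausdorff metric. The limit is a convex set containing the origin. By the estimate above, its projection to each $V_\ell$ has empty interior. So its span has dimension at most $k+1$, and the cones are eventually $\e$-thin. This is a contradiction.
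\end{proof}

\subsection{The Euler class}

Cohomology is taken with coefficients in $\Fp$. We use two known facts about the configuration space $F$.
\begin{enumerate}
\item[(a)] It has a $\Zp$-equivariant deformation retract that is a finite cell complex of dimension $(k+1)(p-1)$ (cf. \cite{BZ}).
\item[(b)] The map $H^j(B(\Zp))\to H^j(F/(\Zp))$ is injective for $j\le(k+1)(p-1)$ (cf. \cite[Theorem 6.1]{BLZ}, and the earlier work \cite{CL}).
\end{enumerate}
Let $W_\ell\subset\R^{p^\ell}$ be the subspace of vectors whose coordinates add up to zero, with the permutation action of $G_\ell$. We consider the vector bundle
\[
 \xi_\ell=F_\ell\times_{G_\ell}W_\ell^{\oplus(k+1)}\longrightarrow X_\ell=F_\ell/G_\ell .
\]
It is orientable because $G_\ell$ has odd order, and its rank $n_\ell=(k+1)(p^\ell-1)$ is even. By (a), $H^j(X_\ell)=0$ for $j>n_\ell$.

\begin{lemma}\label{euler}
The Euler class $e(\xi_\ell)\in H^{n_\ell}(X_\ell)$ is not zero.
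\end{lemma}

\begin{proof}
The representation $W_1$ is a sum of $(p-1)/2$ non-trivial rotation planes. So the Euler class of $W_1^{\oplus(k+1)}$ in $H^{n_1}(B(\Zp))$ is a non-zero multiple of a power of the polynomial generator. The case $\ell=1$ now follows from (b).

For $\ell>1$ we have a fibration
\[
 \varpi:X_\ell=F\times_{\Zp}(X_{\ell-1})^p\longrightarrow X_1 .
\]
The decomposition $W_\ell=W_{\ell-1}^{\oplus p}\oplus W_1$ gives $\xi_\ell=\zeta\oplus\varpi^*\xi_1$, where $\zeta$ restricts to $(\xi_{\ell-1})^p$ on each fibre. Put $A=H^{n_{\ell-1}}(X_{\ell-1})$ and $u=e(\xi_{\ell-1})\in A$, which is non-zero by induction. The cohomology of the fibre vanishes above degree $pn_{\ell-1}$. In that degree it is $A^{\otimes p}$, with $\Zp$ permuting the factors.

In the Serre spectral sequence of $\varpi$, the class $e(\xi_\ell)=e(\zeta)\cup\varpi^*e(\xi_1)$ is represented by
\[
 e(\xi_1)\otimes u^{\otimes p}\in E_2^{n_1,\,pn_{\ell-1}}=H^{n_1}(X_1;A^{\otimes p}).
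\]
Take a linear form $\phi$ on $A$ with $\phi(u)=1$. The coefficient map $\phi^{\otimes p}:A^{\otimes p}\to\Fp$ is invariant, and it sends this element to $e(\xi_1)\neq0$. So the element is not zero. It lies in the top row, which no differential can reach. Hence $e(\xi_\ell)\neq0$.
\end{proof}

\section{Tubes around the components of a link}\label{sectubes}

Let $(K_1,K_2)$ be a link and $k_i=n-a_i$. Then $k_1=a_2+1$, $k_2=a_1+1$ and $k_1+k_2=n+1$.

\subsection{The linking number as a degree}

\begin{lemma}\label{degree}
There are continuous maps $f_i:\Sp^n\to\R^{k_i}$ with $f_i^{-1}(0)=K_i$, such that
\[
 f=(f_1,f_2):\Sp^n\longrightarrow\R^{n+1}\setminus\{0\}
\]
has degree $\pm\lk(K_1,K_2)$.
\end{lemma}

\begin{proof}
By Alexander duality, $\Sp^n\setminus K_i$ has the integral homology of $\Sp^{k_i-1}$. There is a map $\vartheta_i:\Sp^n\setminus K_i\to\Sp^{k_i-1}$ inducing an isomorphism in homology. If $k_i=2$, this holds because the circle represents the first cohomology group. If $k_i\geq3$, the complement is simply connected, and so it is homotopy equivalent to $\Sp^{k_i-1}$. We put $f_i=d(\cdot,K_i)\,\vartheta_i$, extended by zero on $K_i$.

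Let $Y$ be a closed tubular neighbourhood of $K_1$ disjoint from $K_2$. Cover $\Sp^n$ by the complements of $K_1$ and $K_2$, and cover $\R^{n+1}\setminus\{0\}$ by the complements of the two factors. By naturality of the Mayer--Vietoris sequence, the degree of $f$ is, up to sign, the degree of
\[
 (\vartheta_1,\vartheta_2):\partial Y\longrightarrow\Sp^{k_1-1}\times\Sp^{k_2-1}.
\]
Now $\partial Y$ is a sphere bundle over $K_1$, and $\vartheta_1$ has degree $\pm1$ on its fibres. Since $\vartheta_2$ is defined on all of $Y$, its restriction to $\partial Y$ is homotopic to the bundle projection followed by $\vartheta_2|_{K_1}$. This last map has degree $\pm\lk(K_1,K_2)$, and the lemma follows by integration along the fibres.
\end{proof}

\subsection{Choice of the base point}

\begin{proof}[Proof of Theorem \ref{tubes}]
Take $f$ as in Lemma \ref{degree}, and let $f_0=\min|f|>0$. Fix $\delta_0\in(0,\pi/2)$ such that $u_{a_i}(\pi/2-\delta_0)>3/4$ for $i=1,2$. By \eqref{collapse} we can fix $R\in(0,1)$ such that, for $i=1,2$,
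\begin{equation}\label{R}
 \big|f_i(T_vx)-f_i(v/R)\big|<\frac{f_0}2\qquad\mbox{whenever }|v|=R\mbox{ and }d(x,-v/R)\geq\delta_0 .
\end{equation}
Let $\mathbb B_R$ be the closed ball of radius $R$ in $\R^{n+1}$. We will show that for each $\e\in(0,1/4)$ there is $v\in\mathbb B_R$ with
\begin{equation}\label{claim}
 \sigma\big(N_r(T_v^{-1}K_i)\big)\geq u_{a_i}(r)-\e\qquad\mbox{for }i=1,2\mbox{ and all }r\in[0,\pi/2].
\end{equation}
This is enough. Indeed, $R$ does not depend on $\e$, so these points accumulate at some $v\in\mathbb B_R$ as $\e\to0$. Then $\sigma(N_{r+\delta}(T_v^{-1}K_i))\geq u_{a_i}(r)$ for all $\delta>0$, and letting $\delta\to0$ gives the theorem with $T=T_v^{-1}$.

\medskip
{\em The test maps.} We apply sections \ref{seccentres} and \ref{secpartitions} with $a=a_i$, for $i=1,2$, and mark the resulting objects with a superscript $i$. Let $c^i:U^i\to\Sp^n$ be given by Proposition \ref{selection}. Let $\chi^i:\mathcal P\to[0,1]$ be continuous, supported in $U^i$, and equal to $1$ near $\mathcal M^i$. By Lemma \ref{thin} we can choose an odd prime $p$, not dividing $\lk(K_1,K_2)$, so large that for $i=1,2$
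\begin{equation}\label{chi}
 \chi^i(\mu_{C^i_\alpha})=1\mbox{ for all }\alpha,\quad\mbox{whenever all the cones }C^i_\alpha\mbox{ have the same measure.}
\end{equation}
We write $F^i,G^i,W^i,X^i,\xi^i$ for the objects of the last step $L^i$, and $N^i=p^{L^i}$. Given a parameter in $F^i$ and a point $v\in\mathbb B_R$, put
\[
 \Phi^i_\alpha=N^i\,\sigma(C^i_\alpha)\ \chi^i(\mu_{C^i_\alpha})\ f_i\big(T_v\,c^i(\mu_{C^i_\alpha})\big)\in\R^{k_i}.
\]
This is understood as zero if $\sigma(C^i_\alpha)=0$ or $\mu_{C^i_\alpha}\notin U^i$. It is a continuous function on $F^i\times\mathbb B_R$, because $f_i$ is bounded. Let $g_i\in\R^{k_i}$ be the mean of the $\Phi^i_\alpha$ over $\alpha$, and let
\[
 s_i=\Big(\sigma(C^i_\alpha)-\frac1{N^i},\ \Phi^i_\alpha-g_i\Big)_\alpha\in(W^i)^{\oplus(k_i+1)} .
\]
The map $s_i$ is $G^i$-equivariant and $g_i$ is $G^i$-invariant. So $s=(s_1,s_2)$ and $g=(g_1,g_2)$ define a section $(s,g)$ of the bundle
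\[
 \xi^1\times\xi^2\times\R^{n+1}\longrightarrow X^1\times X^2\times\mathbb B_R .
\]

At a point where $s=0$, all the cones of each partition have the same measure. By \eqref{chi} the points $c^i_\alpha=c^i(\mu_{C^i_\alpha})$ are defined, and
\begin{equation}\label{equal}
 f_i(T_vc^i_\alpha)=g_i\qquad\mbox{for all }\alpha .
\end{equation}
Moreover, adding up \eqref{approx} over the cones of each partition gives
\begin{equation}\label{union}
 \sigma\Big(\bigcup_\alpha B(c^i_\alpha,r)\Big)\geq u_{a_i}(r)-\e\qquad\mbox{for all }r\in[0,\pi/2].
\end{equation}
If also $g=0$, then all the points $c^i_\alpha$ lie on $T_v^{-1}K_i$, and \eqref{union} gives \eqref{claim}. So it remains to show that the section $(s,g)$ has a zero.

\medskip
{\em Behaviour on the boundary.} Suppose that $|v|=R$ and $s=0$. If all the points $c^i_\alpha$ were within $\delta_0$ of $-v/R$, then the balls $B(c^i_\alpha,\pi/2-\delta_0)$ would lie in one hemisphere. By \eqref{union} this hemisphere would have measure larger than $3/4-\e>1/2$, which is absurd. So for each $i$ some $c^i_\alpha$ is at distance at least $\delta_0$ from $-v/R$. Then \eqref{R} and \eqref{equal} yield
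\[
 |g-f(v/R)|<f_0\le|f(v/R)| .
\]
It follows that, over $X^1\times X^2\times\partial\mathbb B_R$, the sections
\[
 \big(s,\ (1-\tau)g+\tau f(v/R)\big)\qquad\mbox{and}\qquad\big((1-\tau)s,\ f(v/R)\big),\qquad0\le\tau\le1,
\]
vanish nowhere. They form a homotopy from $(s,g)$ to $(0,f(v/R))$.

\medskip
{\em Conclusion.} The Euler class of our bundle relative to the boundary section $(s,g)$ is therefore the same as the one relative to $(0,f(v/R))$. By multiplicativity it equals
\[
 \pm\deg(f)\ e(\xi^1)\times e(\xi^2)\times\omega\ \in\ H^*\big(X^1\times X^2\times(\mathbb B_R,\partial\mathbb B_R)\big),
\]
where $\omega$ generates $H^{n+1}(\mathbb B_R,\partial\mathbb B_R)$. The prime $p$ does not divide $\deg(f)=\pm\lk(K_1,K_2)$. By Lemma \ref{euler} and the K\"unneth formula this class is not zero. Hence the boundary section has no extension without zeros, and in particular $(s,g)$ vanishes somewhere.
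\end{proof}

\end{document}
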